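\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\oC}{\overline{C}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\sgn}{\mathrm{sgn}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Kauffman bracket skein homology of the three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bullock, Frohman and Kania-Bartoszy\'nska extended the Kauffman bracket skein module of a $3$-manifold $M$ to a sequence of homology modules $K_n(M)$, and asked for their values on $S^3$. We answer their question over $\Q(A)$: the dimension of $K_n(S^3)$ is $1,2,4$ for $n=0,1,2$, and it is infinite for every $n\geqslant 3$. Over $\Z[A^{\pm1}]$, we show that $K_1(S^3)$ is free of rank two, and that $K_n(M)$ is never finitely generated when $n\geqslant 2$.
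\end{abstract}

\maketitle

\section{Introduction}

The Kauffman bracket~\cite{Ka} of a framed link is computed with two local relations,
\[ L_\times=A\,L_0+A^{-1}L_\infty,\qquad L\sqcup O=\delta\,L,\qquad\text{where }\delta=-A^2-A^{-2}. \]
Imposing them on the framed links of an oriented $3$-manifold $M$ gives the skein module of Przytycki~\cite{Pr91} and Turaev~\cite{Tu}, a module over $R=\Z[A^{\pm1}]$. By the \emph{rank} of an $R$-module we mean its dimension after tensoring with $k=\Q(A)$. The skein module of $S^3$ is $R$, and Gunningham, Jordan and Safronov~\cite{GJS} proved that the skein module of every closed $3$-manifold has finite rank.

Bullock, Frohman and Kania-Bartoszy\'nska~\cite{BFK} placed the skein module in degree zero of a homology theory $K_*(M)$, which measures syzygies among the skein relations. Its $n$-chains are spanned by links with $n$ numbered crossings, and its differential applies the skein relation at each of these crossings in turn. They showed that $K_1(M)$ and the modules $K_{2n}(M)$ never vanish, and they asked the following.

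\begin{question}[\cite{BFK}]\label{q}
What is $K_n(S^3)$?
\end{question}

The calculation of this homology also appears in Ohtsuki's problem list~\cite[Section~4]{Oh}. We know of no case with $n\geqslant1$ in which $K_n(M)$, or even its rank, has been determined. Other homological extensions of skein modules have since been defined, such as blob homology~\cite{MW}, derived skein modules~\cite{Bai} and the homology of Heegaard splittings of Tian and Wang~\cite{TW}. They are built from different complexes. Our main result answers Question~\ref{q} over $k$ in all degrees, and over $R$ in degree one.

\begin{theorem}\label{thm:sphere}
The module $K_1(S^3)$ is free of rank $2$ over $\Z[A^{\pm1}]$. The rank of $K_n(S^3)$ is $2^n$ for $n\leqslant 2$, and it is infinite for every $n\geqslant3$.
\end{theorem}

The infinite families of classes responsible for the last assertion are supported in a ball, and they survive in any manifold.

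\begin{theorem}\label{thm:general}
Let $M$ be a connected oriented $3$-manifold.
\begin{enumerate}
\item For every odd $m\geqslant3$, the module $K_2(M)$ contains a direct sum of infinitely many copies of $\Z/m$.
\item If $n\geqslant3$ and the skein module of $M$ has non-zero rank, then $K_n(M)$ has infinite rank.
\item For every $n\geqslant2$, the module $K_n(M)$ is not finitely generated.
\end{enumerate}
\end{theorem}

Thus the finiteness theorem of~\cite{GJS} does not extend to skein homology. For the sphere, finite generation first fails in degree $2$, and finiteness of the rank first fails in degree $3$. We do not determine the full torsion of $K_n(S^3)$ for $n\geqslant2$, nor the ranks of $K_1$ and $K_2$ for other manifolds.

The computation of $K_1(S^3)$ and the proof of Theorem~\ref{thm:general} are elementary. Our cycles are made of curls, like the examples of~\cite{BFK}. We detect them with cocycles that record the positions of the numbered crossings along a sublink.

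Most of the work goes into the upper bound for $K_2(S^3)$. We turn a $2$-cocycle into a function on Reidemeister moves and show that this function sums to zero along every loop of diagrams. For small loops we go through the singularities of codimension two, as is done for combinatorial $1$-cocycles on spaces of knots~\cite{Fi,Mo}. The decisive point is that a third Reidemeister move can be read either as one strand passing over a crossing or as another strand passing under a crossing. This comparison is familiar from braided monoidal $2$-categories~\cite{BN}. Here the discrepancy between the two readings satisfies two incompatible scaling laws, so it vanishes. For the remaining loops we use Gromov's $h$-principle and the structure of mapping class groups of link exteriors.

Section~\ref{sec:marked} contains the definitions and some preliminary tools. Section~\ref{sec:first} computes $K_1(S^3)$, and Section~\ref{sec:infinite} proves Theorem~\ref{thm:general}. Section~\ref{sec:second} bounds the rank of $K_2(S^3)$ and completes the proof of Theorem~\ref{thm:sphere}.

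\section{Marked links, diagrams and smoothing maps}\label{sec:marked}

We begin by recalling the complex of~\cite{BFK}. A framed link is a disjoint union of embedded annuli. A \emph{crossing ball} for it is a ball, equipped with an equatorial disc, in which the link appears as a single crossing with the blackboard framing.

\begin{definition}
A \emph{marked link} of degree $n$ is a framed link with $n$ disjoint numbered crossing balls. A \emph{state} $s$ assigns to each ball one of the symbols $\times,0,\infty$. It determines a link $L_s$, by keeping or smoothing each crossing, and a weight $w(s)$, the product of the corresponding factors $1,-A,-A^{-1}$.
\end{definition}

As is implicit in~\cite{BFK}, every $L_s$ is required to be a union of annuli. Equivalently, the ribbon graph obtained by replacing each marked crossing by its disc is orientable.

Let $C_n(M)$ be the $R$-module spanned by isotopy classes of marked links of degree $n$, modulo $G\sqcup O=\delta G$. Here $O$ is a trivial component which is split from $G$ and from its balls. Set
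\[ \partial_iG=G_\times-A\,G_0-A^{-1}G_\infty,\qquad \partial=\sum_i(-1)^{i-1}\partial_i, \]
where the three terms are formed in the $i$-th ball, which is then forgotten. The homology of this complex is $K_*(M)$; the differential of~\cite{BFK} is $-\partial$. The module $K_0(M)$ is the skein module. Following Livingston (see~\cite{BFK}), we get a map $\epsilon\colon K_0(M)\to\Z[\zeta]$ by sending $A$ to a primitive sixth root of unity $\zeta$ and every link to $1$.

The same definitions apply to tangles. If $x$ and $y$ are chains in two pieces of a manifold, we write $xy$ for their union, with the balls of $x$ numbered first. Then $\partial(xy)=(\partial x)y+(-1)^{\deg x}x\,\partial y$.

If the $i$-th ball contains the crossing of a positive curl, then $\partial_i$ removes the curl and applies the operator
\begin{equation}\label{eq:curl}
\theta-A\delta-A^{-1}=\theta+A^3,
\end{equation}
where $\theta$ adds a positive twist to the framing. Note that a twist can be slid through a marked curl, by rotating the curl about its strand.

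To work with diagrams we also use the complex $C^+_*(M)$ of \emph{co-oriented} marked links, in which a side of the ribbon graph is chosen. Forgetting the side is a surjective chain map $C^+_*\to C_*$, and it is bijective in degree $0$. A diagram on $S^2$ with some marked crossings represents a co-oriented marked link in $S^3$, and all of them arise in this way.

\begin{proposition}\label{prop:reid}
Two marked diagrams on $S^2$ represent isotopic co-oriented marked links if and only if they are related by Reidemeister moves $R_2$ and $R_3$ on unmarked crossings, and by moves passing a strand over or under a marked crossing.
\end{proposition}

\begin{proof}
The Reidemeister theorem for ribbon graphs~\cite{RT} involves one more move, which transfers a curl to the other side of its strand. On $S^2$ this is achieved by sweeping the loop of the curl over the rest of the diagram.
\end{proof}

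We call the last two moves \emph{over-passes} and \emph{under-passes}. The next lemma is the usual encircling argument; compare~\cite{Pr00}.

\begin{lemma}\label{lem:sphere}
Over $k$, the skein module of $S^2\times[0,1]$, with any given endpoints on the boundary, is spanned by tangles disjoint from $S^2\times\{1/2\}$.
\end{lemma}

\begin{proof}
Let $T$ meet this sphere in $p>0$ points. A small circle in the sphere is isotopic to a circle surrounding all $p$ strands. Hence $\delta T=-(A^{2p+2}+A^{-2p-2})T$, modulo tangles meeting the sphere in fewer points. The two scalars are different, and we conclude by induction on $p$.
\end{proof}

Finally we define \emph{smoothing maps}. For $x\in\{0,\infty\}$, let $\iota_x^i$ perform the $x$-smoothing in the $i$-th ball. Operations in different balls commute, so $\iota_x=\sum_i(-1)^{i-1}\iota^i_x$ anticommutes with $\partial$. For a word $\mathbf{x}\in\{0,\infty\}^n$, smoothing all the balls according to $\mathbf x$ gives a map $\iota_{\mathbf x}\colon C_n(M)\to K_0(M)$. It kills the image of each $\partial_i$, so it is defined on $K_n(M)$.

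\section{The first homology of the sphere}\label{sec:first}

In this section we show that all relations among skein relations in $S^3$ come from the move $R_2$. For a diagram $D$ on $S^2$ and a crossing $p$, let $[D,p]$ be the marked link obtained by marking $p$.

\begin{lemma}\label{lem:y}
There is a unique map $y$ from diagrams to $C_1^+/\partial C_2^+$ which vanishes on crossingless diagrams and satisfies, at every crossing $p$,
\[ y(D)=[D,p]+A\,y(D_0)+A^{-1}y(D_\infty). \]
Moreover $\partial y(D)=D-\langle D\rangle\emptyset$, where $\langle D\rangle$ is the Kauffman bracket, and adding a crossingless circle to $D$ multiplies $y(D)$ by $\delta$.
\end{lemma}

\begin{proof}
We induct on the number of crossings. Given two crossings $p$ and $q$, expand first at $p$ and then at $q$, or in the opposite order. Up to sign, the two results differ by the boundary of the diagram with $p$ and $q$ both marked. So $y$ is well defined. The other assertions follow from the same induction.
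\end{proof}

The two-crossing tangle of the move $R_2$ has two crossingless closures on $S^2$. One is a diagram $D_\alpha$ of the two-component unlink, and the other is a diagram $D_\beta$ of the unknot with writhe zero. Both represent trivial links, so $\alpha=y(D_\alpha)$ and $\beta=y(D_\beta)$ are cycles.

\begin{proposition}\label{prop:K1}
The classes $\alpha,\beta$ form a basis of $K_1(S^3)$, and also of $H_1(C^+_*(S^3))$.
\end{proposition}

\begin{proof}
Let $N$ be the span of $\alpha$ and $\beta$. We claim that $y$ is invariant modulo $N$ under $R_2$ and $R_3$.

Let $D$ and $D'$ differ by a move $R_2$. If $p$ is a crossing away from the move, then $[D,p]=[D',p]$. Expanding at all such crossings writes $y(D)-y(D')$ as a combination of $\alpha$ and $\beta$. For $R_3$ we argue as Kauffman does, and expand at the crossing $p$ of the two lower strands. Again $[D,p]=[D',p]$, and the corresponding smoothings of $D$ and $D'$ are related by moves $R_2$. This proves the claim.

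By Proposition~\ref{prop:reid}, $y$ induces a linear map $C_0^+\to C_1^+/(\partial C_2^++N)$. Its defining relation says that $y\circ\partial$ is the quotient map. Hence every $1$-cycle lies in $\partial C_2^++N$. So $\alpha$ and $\beta$ generate $H_1(C^+_*)$. They also generate $K_1(S^3)$, because every $1$-cycle of $C_*$ lifts to a cycle of $C^+_*$.

To see that they are independent, write the bracket as a state sum with independent weights $a,b$ for the two smoothings. Then $\iota_0y(D)$ and $\iota_\infty y(D)$ are its partial derivatives in $a$ and $b$ at $(a,b)=(A,A^{-1})$. With $u=ab$ and $v=a^2+b^2+ab\delta$, the state sums of $D_\alpha$ and $D_\beta$ are $\delta^2u+\delta v$ and $\delta u+\delta^2v$. Therefore
\begin{equation}\label{eq:matrix}
\begin{pmatrix}\iota_0\alpha&\iota_\infty\alpha\\ \iota_0\beta&\iota_\infty\beta\end{pmatrix}
=\begin{pmatrix}\delta^2&\delta\\ \delta&\delta^2\end{pmatrix}
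\begin{pmatrix}A^{-1}&A\\ A-A^{-3}&A^{-1}-A^3\end{pmatrix}.
\end{equation}
The determinant is $-2\delta^2(\delta^2-1)(A^2-A^{-2})$, which is non-zero.
\end{proof}

\begin{corollary}\label{cor:lower}
The rank of $K_n(S^3)$ is at least $2^n$.
\end{corollary}

\begin{proof}
Consider the $2^n$ products of $n$ cycles, each equal to $\alpha$ or $\beta$, placed in disjoint balls. The values of the maps $\iota_{\mathbf x}$ on them form the $n$-th tensor power of the matrix~\eqref{eq:matrix}.
\end{proof}

\section{Infinite families of classes}\label{sec:infinite}

We now prove Theorem~\ref{thm:general}. We first give a general construction of cocycles. We then apply it to cyclic orders on a knot and to a symmetric link.

Call a knot \emph{local} if it lies in a ball of $M$. A local knot has a self-linking number, and its oriented knot type in $S^3$ is invariant under isotopy in $M$. Indeed, if it is non-trivial, its group is the indecomposable free factor of the fundamental group of its complement that contains the peripheral subgroup. Waldhausen's theorem~\cite{Wa} then applies.

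\subsection{Cocycles carried by sublinks}

Let $\cJ$ be a set of isotopy classes of non-split framed links in $M$, which may be oriented. A \emph{trace} on a link is a union of one or two disjoint arcs of it. Let $\Lambda$ be an abelian group. Suppose that we are given isotopy invariants $c(J;T_1,\dots,T_n)\in\Lambda$, defined for $J$ in $\cJ$ and disjoint traces $T_i$ on $J$, such that
\begin{equation}\label{eq:cocycle}
\sum_{i=1}^{n+1}(-1)^i\,c(J;T_1,\dots,\widehat{T_i},\dots,T_{n+1})=0 .
\end{equation}
For a marked link $G$ with balls $B_1,\dots,B_n$, set
\[ \Phi_c(G)=\sum_sw(s)\sum_J\,[L_s\smallsetminus J]\otimes c(J;J\cap B_1,\dots,J\cap B_n)\,[J]\ \in\ K_0(M)\otimes_\Z\bigoplus_{\cJ}\Lambda . \]
The inner sum is over the sublinks $J$ of $L_s$ whose class is in $\cJ$ and which meet every ball. In the oriented case it runs over their orientations as well.

\begin{lemma}\label{lem:Phi}
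The map $\Phi_c$ is well defined on $C_n(M)$ and vanishes on boundaries.
\end{lemma}

\begin{proof}
A trivial component split from $G$ cannot belong to $J$, so it contributes a factor $\delta$. Now let $G$ have degree $n+1$. Then $\Phi_c(\partial_iG)$ is a sum over all states $s$ of $G$, and over the sublinks $J$ that meet every ball except possibly $B_i$. If $J$ misses $B_i$, it is a sublink for all three choices of state in $B_i$. The three corresponding terms cancel, by the skein relation applied to $L_s\smallsetminus J$. The remaining $J$ meet all $n+1$ balls, and their contributions to $\Phi_c(\partial G)$ cancel by~\eqref{eq:cocycle}.
\end{proof}

\subsection{Cyclic orders on a knot}

Let $n\geqslant3$ be odd. Given $n$ numbered points on an oriented circle, read their numbers starting anywhere. The sign of the resulting permutation does not depend on the starting point, since an $n$-cycle is even. For $n=3$ this is the classical orientation cocycle of the circle.

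This sign satisfies~\eqref{eq:cocycle}. Indeed, read $n+1$ points as a permutation $\sigma$. Deleting the number $i$, found in position $p$, leaves a word of sign $(-1)^{i+p}\sgn(\sigma)$, and $\sum_{p=1}^{n+1}(-1)^p=0$.

Take for $\cJ$ the set of all oriented framed knots, and take $\Lambda=\Z[1/2]$. Let $c$ be the average of the above sign over all choices of one arc in each trace. Averaging preserves~\eqref{eq:cocycle}, so we obtain a cocycle $\Phi_n=\Phi_c$.

Let $J$ be an oriented framed knot in a ball, and $L$ a link outside this ball. For $\sigma\in\mathfrak S_j$, let $J_\sigma$ be $J$ with $j$ marked positive curls, numbered $\sigma(1),\dots,\sigma(j)$ along $J$. Set
\[ Z_j(J,L)=\sum_{\sigma\in\mathfrak S_j}\sgn(\sigma)\,J_\sigma\sqcup L . \]

\begin{proposition}\label{prop:cyclic}
For odd $n\geqslant3$, the chains $Z_n(J,L)$ and $\alpha Z_n(J,L)$ are cycles, where $\alpha$ is placed in a separate ball. If $-J$ is $J$ with its orientation reversed, then
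\begin{align*}
\Phi_n(Z_n(J,L))&=n!\,[L]\otimes(\theta+A^3)^n\bigl([J]+(-1)^{(n-1)/2}[-J]\bigr),\\
\Phi_n\bigl(\iota_0(\alpha Z_n(J,L))\bigr)&=\iota_0(\alpha)\,\Phi_n(Z_n(J,L)).
\end{align*}
\end{proposition}

\begin{proof}
Sliding the curls along $J$ permutes them cyclically. For even $j>0$ this is an odd permutation, so $Z_j=0$. By~\eqref{eq:curl}, both $\partial Z_n$ and $\iota_0Z_n$ are combinations of chains $Z_{n-1}$, so they vanish. This shows that the two chains are cycles, and it gives the second formula.

In any state of $J_\sigma\sqcup L$, the only component that meets all the balls is $J$ with a modified framing. Its two orientations contribute the signs $\sgn(\sigma)$ and $(-1)^{(n-1)/2}\sgn(\sigma)$. Summing over the states of one curl produces the operator~\eqref{eq:curl}. The first formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(2), and of (3) for $n\geqslant3$]
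By Trotter~\cite{Tro}, there are infinitely many non-invertible knots $J_1,J_2,\dots$, pairwise distinct as unoriented knots. Place them in a ball of $M$, with framing zero.

For odd $n$, the cycles $Z_n(J_i,L)$ have images under $\Phi_n$ in pairwise different summands of the target. The coefficient of $\theta^n[J_i]$ in the $i$-th image is $n!\,[L]$. In the even degree $n+1$ we use the cycles $\alpha Z_n(J_i,L)$ and the cocycle $\Phi_n\circ\iota_0$. The coefficient is then multiplied by $\iota_0(\alpha)\neq0$.

If $[L]$ is not a torsion element, these classes are independent over $k$, which proves (2). In general, take $L=\emptyset$ and apply $\epsilon$. By~\eqref{eq:matrix} we have $\epsilon(\iota_0\alpha)=2$. So the images of our classes span an infinite-dimensional vector space over $\Q(\zeta)$, and the homology is not finitely generated.
\end{proof}

\subsection{Necklaces}

Fix an odd integer $m\geqslant3$. Let $N$ be a closed chain of $3m$ knots in a ball, invariant under a rotation of order $m$. Consecutive components have linking number $\pm1$, and all other linking numbers are $0$. The knot types along the chain are unknot, trefoil, figure-eight, repeated $m$ times. Group the components into $m$ consecutive blocks of three, indexed by $\Z/m$, and let $a_i$ be the unknot of block $i$.

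Isotopies preserve knot types and linking numbers. Hence on any link isotopic to $N$, the block indices are well defined up to a common translation. Let $\cJ$ be the set of framed links whose underlying link is isotopic to $N$. For a trace $T$, let $x(T)\in\Z/m$ be the mean of the block indices of its arcs; this makes sense because $m$ is odd. Then $c(J;T_1,T_2)=x(T_2)-x(T_1)$ is well defined and satisfies~\eqref{eq:cocycle}. We write $\Psi=\Phi_c$.

\begin{proof}[Proof of Theorem~\ref{thm:general}(1), and of (3) for $n=2$]
Let $N_f$ be $N$ with framing $f$ on every $a_i$ and framing $0$ elsewhere. Let $t_i$ be the operator $\theta+A^3$ acting on $a_i$. For distinct indices $i_1,\dots,i_j$, let $[i_1,\dots,i_j]$ be the following chain. Put marked positive curls on the components $a_{i_1},\dots,a_{i_j}$ of $N_f$, numbered in this order, and apply $t_i$ for every other index $i$. By~\eqref{eq:curl},
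\[ \partial[i,j]=[j]-[i],\qquad \partial[i,j,l]=[j,l]-[i,l]+[i,j]. \]
The rotation is realized by an isotopy, so neither $[i]$ nor $[i,i+1]$ depends on $i$. Thus $z_f=[1,2]$ is a cycle. Moreover
\[ \partial\Bigl([1,m,2]+[m,1,2]+\sum_{i=2}^{m-1}[1,i,i+1]\Bigr)=\sum_{i\in\Z/m}[i,i+1]=m\,z_f . \]

On the other hand, $\Psi(z_f)=[\emptyset]\otimes t_1\cdots t_m[N_f]$. The term of highest total framing is $[\emptyset]\otimes[N_{f+1}]$. After applying $\epsilon$, these elements are therefore independent over $\Z/m$. So the classes $z_f$ generate a direct sum of copies of $\Z/m$, which proves (1).

Since $R$ is Noetherian, the additive torsion of a finitely generated $R$-module has bounded exponent. Hence (1) implies (3) for $n=2$.
\end{proof}

\section{Bounding the second homology}\label{sec:second}

The goal of this section is the following bound.

\begin{proposition}\label{prop:K2}
The rank of $K_2(S^3)$ is at most $4$.
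\end{proposition}

Throughout the section $M=S^3$, and the coefficients are in $k$.

\subsection{Reduction to the alternating complex}

Let $\oC_*$ be the quotient of $C^+_*$ by the \emph{sign rule}: renumbering the balls multiplies a marked link by the sign of the permutation. By Proposition~\ref{prop:K1}, $\alpha$ and $\beta$ span $H_1(\oC_*)$.

\begin{lemma}\label{lem:alt}
We have $\dim K_2(S^3)\leqslant 3+\dim H_2(\oC_*)$.
\end{lemma}

\begin{proof}
Averaging over all co-orientations gives a section of $C^+_n\to C_n$. For $n\leqslant2$ it commutes with $\partial$, since the side of a component without balls can be changed by an isotopy. So $H_2(C^+_*)$ surjects onto $K_2(S^3)$.

A class in the kernel of $H_2(C^+_*)\to H_2(\oC_*)$ is represented by a combination of chains $G+G^\tau$, where $\tau$ exchanges the numbers of the two balls. Each such chain is a cycle. If $u$ is a $1$-chain in the complement of the two balls, then the result of filling this complement with $\partial u$ is a boundary. So the class of $G+G^\tau$ depends only on the skein class of $G$ in the complement.

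By Lemma~\ref{lem:sphere}, we may therefore assume that $G$ is a split union of two crossingless closures of a ball. There are two such closures, hence three unordered pairs.
\end{proof}

\begin{lemma}\label{lem:prod}
Let $S^3=B\cup B'$ be a decomposition into two balls. Let $z$ and $z'$ be $1$-cycles of tangles in $B$ and $B'$ with the same endpoints. Then the class of $zz'$ in $H_2(\oC_*)$ is a multiple of $\alpha\beta$.
\end{lemma}

\begin{proof}
Insert a collar between $B$ and $B'$. The class depends only on the skein class of the tangle in the collar. By Lemma~\ref{lem:sphere}, it is a combination of products of two closed $1$-cycles lying in disjoint balls. Now apply Proposition~\ref{prop:K1}, and note that the sign rule gives $\alpha\alpha=\beta\beta=0$ and $\beta\alpha=-\alpha\beta$.
\end{proof}

From now on we fix a linear form $f\colon\oC_2\to k$ with $f\circ\partial=0$ and $f(\alpha\beta)=0$. We will prove that $f$ factors through $\partial$. It follows that $\alpha\beta$ spans $H_2(\oC_*)$, and Lemma~\ref{lem:alt} then gives Proposition~\ref{prop:K2}.

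\subsection{A function on Reidemeister moves}

Let $\Omega$ be $S^2$, or a disc with some endpoints on its boundary. Let $P_n(\Omega)$ be the vector space spanned by diagrams in $\Omega$ with $n$ marked crossings, up to isotopy of $\Omega$ only. We impose the sign rule, and the relation $D\sqcup O=\delta D$ for circles $O$ bounding a disc disjoint from $D$. The formula for $\partial$ makes $P_*(\Omega)$ a complex.

\begin{lemma}\label{lem:acyclic}
The complex $P_*(\Omega)$ has no homology in positive degree. The crossingless matchings form a basis of $H_0$.
\end{lemma}

\begin{proof}
Filter by the total number $N$ of crossings. On the associated graded complex, the differential only erases marks. Consider the operator that marks one more crossing in all possible ways, numbering it first. Its anticommutator with the differential is multiplication by $N$. So only the piece $N=0$ contributes to homology.
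\end{proof}

We write $\langle X\rangle$ for the class of a diagram $X$ in $H_0$. Pulling $f$ back to $P_2(S^2)$, Lemma~\ref{lem:acyclic} gives a linear form $g$ on $P_1(S^2)$ with $f=g\circ\partial$. Our task is to correct $g$ so that it becomes an isotopy invariant.

The \emph{Reidemeister graph} has the unmarked diagrams on $S^2$ as vertices, and the moves $R_2$ and $R_3$ as edges. An edge consists of a local move $e\colon t\to t'$ in a disc $\Delta$, together with a \emph{context} $X$, that is, a diagram in the complementary disc $\Delta'$. Let $B$ be a thin ball around $\Delta$ in $S^3$, and let $B'$ be its complement. Since $\langle t\rangle=\langle t'\rangle$, we can choose $y_e\in P_1(\Delta)$ with $\partial y_e=t'-t$. As a chain of tangles in $B$, $y_e$ is a cycle.

If $\varepsilon$ is a move of diagrams with one marked crossing, it induces three paths $\varepsilon_\times,\varepsilon_0,\varepsilon_\infty$ in the Reidemeister graph. When $\varepsilon$ is an over-pass or an under-pass, $\varepsilon_\times$ is a move $R_3$. In this case one of $\varepsilon_0,\varepsilon_\infty$ is empty, and the other removes a bigon and then creates one.

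\begin{lemma}\label{lem:b}
There is a $1$-cochain $b$ on the Reidemeister graph with the following properties.
\begin{enumerate}
\item For each local move $e$, the function $b(e,\cdot)$ is a linear form on $P_0(\Delta')$, and $b(e,\partial u)=g(t'u)-g(tu)$ for all $u\in P_1(\Delta')$.
\item The difference $b(e,X)-g(y_eX)$ depends only on the isotopy class of the framed tangle $X$ in $B'$.
\item For every move $\varepsilon\colon G\to G'$ of diagrams with one marked crossing, other than an under-pass,
\begin{equation}\label{eq:main}
g(G')-g(G)=b(\varepsilon_\times)-A\,b(\varepsilon_0)-A^{-1}b(\varepsilon_\infty).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:prod}, $f(y_eu)=0$ for every $1$-cycle $u$ of tangles in $B'$. So there is a linear form $F_e$ on $C^+_0(B')$ with $F_e(\partial u)=f(y_eu)$ for all $1$-chains $u$. Since
\[ f(y_eu)=g(t'u)-g(tu)-g(y_e\,\partial u), \]
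the form $X\mapsto g(y_eX)+F_e(X)$ satisfies (1) and (2). Any other form satisfying (1) differs from it by a function of $\langle X\rangle$. Therefore (1) implies (2).

Up to rotation there is one move $R_2$, and no non-trivial rotation preserves it. We use the form just constructed to define $b$ on the $R_2$ edges.

An $R_3$ edge is $\varepsilon_\times$ for a unique over-pass $\varepsilon\colon G\to G'$, obtained by marking the crossing of the two lower strands. We define $b$ on this edge by~\eqref{eq:main}. The value changes sign when the edge is reversed. To check (1), regard $G$ and $G'$ as diagrams in $\Delta$. They are isotopic as marked tangles, so $f(Gu)=f(G'u)$. This reads
\[ g\bigl((G'-G)\,\partial u\bigr)=g\bigl((\partial G'-\partial G)\,u\bigr). \]
Together with (1) for the moves $R_2$ in $\varepsilon_0$ and $\varepsilon_\infty$, it gives (1) for the move $R_3$.

Finally, for moves away from the marked crossing, \eqref{eq:main} is a restatement of (1).
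\end{proof}

\subsection{Local loops}

Consider links in $\R^3$ with no vertical tangent. A generic path of such links gives a path in the Reidemeister graph. By the classification of singularities of codimension two (see~\cite{Fi,Mo}), a generic homotopy changes this path only by backtracking and by the following loops:
\begin{itemize}
\item[(L1)] the square formed by two moves in disjoint discs;
\item[(L2)] the loop $\sigma\to\sigma\sigma^{-1}\sigma\to\sigma$ around a cubic tangency, where $\sigma$ is a crossing, which creates one bigon and removes the other;
\item[(L3)] the loop around a tangency through which a third strand passes transversally;
\item[(L4)] the loop around a quadruple point.
\end{itemize}
The two other singularities of that classification involve vertical tangents, so they do not occur here. We show that $b$ vanishes on these four loops, using two lemmas.

\begin{lemma}\label{lem:turn}
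Let $\gamma$ be a path supported in a disc $\Delta$ with two or four endpoints, and suppose that its two ends are equal in $P_0(\Delta)$. Let $\rho$ be the half-turn of $\Delta$. Then $b(\rho\gamma,X)=b(\gamma,X)$ for every context $X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:b}(1) we have $b(\gamma,\partial u)=0$, so $b(\gamma,X)$ depends only on $\langle X\rangle$. Every crossingless matching of two or four points is invariant under the half-turn. Hence $b(\rho\gamma,X)=b(\gamma,\rho X)=b(\gamma,X)$.
\end{proof}

In particular, $b$ vanishes on $\gamma$ when $\rho$ reverses $\gamma$. This applies to (L2). It also applies to the path which carries a small circle across a strand, either over it or under it. Consequently:
\begin{itemize}
\item[$(*)$] adding to a path a very small circle, which moves generically, multiplies the value of $b$ by $\delta$.
\end{itemize}

\begin{lemma}\label{lem:commute}
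Let $e\colon t\to t'$ be a move in $\Delta$, and let $X,X'$ be contexts which are isotopic in $B'$. Suppose that for each diagram $s$ in $\Delta$ we are given a path $\gamma(s)$ from $sX$ to $sX'$. Suppose also that $s\mapsto b(\gamma(s))$ defines a linear form on $P_0(\Delta)$, whose value on $\partial u$ is $g(uX')-g(uX)$ for all $u\in P_1(\Delta)$. Then
\[ b(e,X)+b(\gamma(t'))=b(\gamma(t))+b(e,X'). \]
\end{lemma}

\begin{proof}
Taking $u=y_e$ gives $b(\gamma(t'))-b(\gamma(t))=g(y_eX')-g(y_eX)$. By Lemma~\ref{lem:b}(2), this equals $b(e,X')-b(e,X)$.
\end{proof}

\begin{proposition}\label{prop:local}
The cochain $b$ vanishes on the loops {\rm(L1)--(L4)}.
\end{proposition}

\begin{proof}
We have already treated (L2). For (L1), apply Lemma~\ref{lem:commute} with $\gamma$ the second move.

Next, consider a loop in which an embedded arc moves in a disc, with fixed endpoints, above a fixed diagram. We claim that $b$ vanishes on it. Mark a crossing of the fixed diagram. The loop contains no under-pass, so summing~\eqref{eq:main} along it expresses its value through the values of the two smoothed loops. We may thus assume that the fixed diagram has no crossing. The space of embedded arcs is simply connected, and a generic contraction of the loop then meets only the singularities (L1) and (L2). This proves the claim. It covers (L3) when the top strand is one of the two tangent strands.

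In the other case of (L3), and in (L4), the top strand sweeps over a disc $\Delta$ in which the lower strands perform a move $e$. Let $\gamma(s)$ be the sweep over a diagram $s$ in $\Delta$. By the claim, $b(\gamma(s))$ does not depend on how the sweep is performed. By $(*)$ it defines a linear form on $P_0(\Delta)$, and by~\eqref{eq:main} it has the required value on $\partial u$. The contexts before and after the sweep are isotopic in $B'$, so Lemma~\ref{lem:commute} applies.
\end{proof}

We can now remove the exception in Lemma~\ref{lem:b}(3).

\begin{proposition}\label{prop:under}
Equation~\eqref{eq:main} also holds for under-passes.
\end{proposition}

\begin{proof}
Define a cochain $b'$ which agrees with $b$ on $R_2$ edges, but which is defined on $R_3$ edges by means of under-passes. Exchanging over and under in the preceding arguments shows that $b'$ also satisfies Lemma~\ref{lem:b}(1) and Proposition~\ref{prop:local}. We must prove that $S=b-b'$ is zero.

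Write the moves $R_3$ in braid form:
\[ e_{pqr}\colon\ \sigma_1^p\sigma_2^q\sigma_1^r\longrightarrow\sigma_2^r\sigma_1^q\sigma_2^p,\qquad (p,q,r)\in\{\pm1\}^3,\quad (p,q,r)\neq\pm(1,-1,1). \]
By Lemma~\ref{lem:b}(1), $S(e_{pqr},X)$ is a linear function of $\langle X\rangle$. The gluing pairing between $H_0(P_*(\Delta))$ and $H_0(P_*(\Delta'))$ is non-degenerate over $k$. So this function is given by pairing with an element $\kappa_{pqr}$ of the Temperley--Lieb algebra on three strands. This algebra has basis $1,U_1,U_2,U_1U_2,U_2U_1$.

The half-turn reverses $e_{pqr}$, so it sends $\kappa_{pqr}$ to $-\kappa_{pqr}$. It exchanges $U_1$ and $U_2$ and fixes the three other basis elements. Hence
\[ \kappa_{pqr}=\lambda_{pqr}(U_1-U_2)\quad\text{for some }\lambda_{pqr}\in k. \]

The cochain $S$ vanishes on $R_2$ edges and on the loops (L3). One such loop is
\[ \sigma_2^q\sigma_1^r\to\sigma_1^{-p}\sigma_1^p\sigma_2^q\sigma_1^r\to\sigma_1^{-p}\sigma_2^r\sigma_1^q\sigma_2^p\to\sigma_2^q\sigma_1^r\sigma_2^{-p}\sigma_2^p\to\sigma_2^q\sigma_1^r . \]
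It gives $\kappa_{-p,r,q}=-\sigma_1^{-p}\kappa_{pqr}\,\sigma_2^{-p}$, where now $\sigma_i^{\pm1}=A^{\pm1}+A^{\mp1}U_i$. A direct expansion shows that
\[ \sigma_1^{-p}(U_1-U_2)\sigma_2^{-p}=-A^{2p}(U_1-U_2). \]
We obtain the first of the two relations below. The second comes in the same way from the loop in which the bigon is created at the other end of the word:
\[ \lambda_{-p,r,q}=A^{2p}\lambda_{pqr},\qquad \lambda_{q,p,-r}=A^{2r}\lambda_{pqr}. \]
With $\lambda=\lambda_{+++}$, these relations give
\[ \lambda_{-++}=\lambda_{++-}=A^2\lambda,\qquad\lambda_{+--}=\lambda_{--+}=A^4\lambda,\qquad\lambda_{---}=A^6\lambda. \]

Now rotate the disc by a sixth of a turn. This moves the endpoints of the top strand, so it takes $e_{+++}$ to one of the five other moves or to its reverse. It also exchanges $U_1$ and $U_2$. Therefore $\pm\lambda=A^{2j}\lambda$ for some $j\in\{1,2,3\}$. Thus $\lambda=0$, and $S=0$.
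\end{proof}

\subsection{Global loops}

Let $\cE$ be the space of embeddings of a given number of oriented circles in $\R^3$. Let $\cC\subset\cE$ be the subspace of embeddings with no vertical tangent. By Proposition~\ref{prop:local}, $b$ defines a homomorphism $\chi\colon H_1(\cC)\to k$. We will show that $\chi=0$.

Let $\Sigma\subset\R^3$ be an embedded annulus whose projection to the plane is an immersion, and let $V$ be a thin vertical thickening of $\Sigma$. Suppose that $L\in\cC$ avoids $\partial V$, and that $L\cap V$ is given by a diagram on $\Sigma$. Rotating $\Sigma$ once along its core moves $L\cap V$ and defines a loop in $\cC$. We call it a \emph{band loop}.

\begin{lemma}\label{lem:band}
The homomorphism $\chi$ vanishes on band loops.
\end{lemma}

\begin{proof}
A crossing of the diagram on $\Sigma$ can be marked throughout the loop. By~\eqref{eq:main} and Proposition~\ref{prop:under}, we may thus assume that this diagram has no crossing. After an isotopy in $\Sigma$, it consists of circles parallel to the core and of very small circles. The latter are removed by $(*)$, starting with the innermost ones. On what remains, the rotation only changes the parametrization.
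\end{proof}

\begin{lemma}\label{lem:tori}
For $L\in\cE$, the first rational homology of the component of $L$ is spanned by loops of the following kind. A solid torus $V\subset\R^3$ with $\partial V\cap L=\emptyset$ is rotated once along a longitude, and the rest of $L$ stays fixed.
\end{lemma}

\begin{proof}
The group of compactly supported diffeomorphisms of $\R^3$ is contractible~\cite{Ha}. So $\pi_1(\cE,L)$ is the group of components of the subgroup fixing $L$ pointwise. This is a quotient of $\pi_0\Diff(E^\circ\text{ rel }\partial)$, where $E$ is the exterior of $L$ in $S^3$, and $E^\circ$ is $E$ minus a ball around $\infty$.

We use two known results.
\begin{itemize}
\item[-] Suppose that $E$ is irreducible. Then Dehn twists along tori generate a subgroup of finite index in $\pi_0\Diff(E\text{ rel }\partial)$. For a solid torus this group is trivial. Otherwise the statement is Johannson's theorem~\cite[Corollary~27.6]{Jo}, applied with a boundary pattern made of discs, for which there is no essential annulus.
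\item[-] In general, $E$ is the connected sum of the exteriors $E_i$ of the non-split parts of $L$. Then $\pi_0\Diff(E\text{ rel }\partial)$ is generated by slides, sphere twists and the groups $\pi_0\Diff(E_i^\circ\text{ rel }\partial)$; see~\cite{McC} and~\cite[Theorem~10.1]{B+}.
\end{itemize}
Slides are twists along tori, and sphere twists have order at most $2$. Moreover, filling in a ball induces a surjection of mapping class groups. Its kernel is generated by a sphere twist and by pushes of the ball along loops, and these pushes are again twists along tori. It follows that the first rational homology of $\pi_0\Diff(E\text{ rel }\partial)$ is spanned by twists along tori.

Each of these tori bounds a solid torus in $S^3$. We lift the twist to $E^\circ$ by placing $\infty$ outside this solid torus. The pushes of $\infty$ are generated by pushes along meridians of $L$. These are twists along unknotted tori, which bound a solid torus on either side. So in all cases we get a twist along the boundary of a solid torus $V\subset\R^3$, and it corresponds to a rotation of $V$. Finally, the longitudes span $H_1(\partial V;\Q)$.
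\end{proof}

To compare $\cC$ with $\cE$ we use the $h$-principle for directed embeddings. Let $\cC^f$ be the space of pairs consisting of an embedding and a homotopy of its unit tangent field, regarded as a map to $S^2$, to a map that misses the two poles.

\begin{theorem}[Gromov, {\cite[\S2.4.5]{Gr}; see \cite[\S\S4.5 and 19.4]{EM}}]\label{thm:gromov}
The inclusion $\cC\to\cC^f$ is a weak homotopy equivalence. The same holds for tangles in a box which are fixed near their ends.
\end{theorem}

We will also use Trace's theorem~\cite{Tra}, which is the corresponding statement on $\pi_0$. Two planar diagrams of the same oriented link, or long link, are related by moves $R_2$ and $R_3$ if and only if corresponding components have the same writhes and the same rotation numbers.

\begin{proposition}\label{prop:chi}
We have $\chi=0$.
\end{proposition}

\begin{proof}
Let $Y$ be the homotopy fibre of the inclusion of the equator in $S^2$. Then $\pi_1Y=\Z^2$, generated by the two hemispheres, and $\pi_2Y=\pi_3S^2=\Z$. The fibre $\mathcal F$ of $\cC^f\to\cE$ is a product of free loop spaces of $Y$, one for each component.

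When a curl is created, the tangent crosses a pole once. So the four kinds of curls represent the two generators of $\pi_1Y$ and their inverses. It follows that the components of $\mathcal F$ are distinguished in $\cC^f$ by writhes and rotation numbers. By Theorem~\ref{thm:gromov} we get an exact sequence
\[ \pi_1\mathcal F\longrightarrow\pi_1\cC\longrightarrow\pi_1\cE\longrightarrow1 . \]

We first show that $\chi$ vanishes on $\pi_1\mathcal F$. Evaluation at one point of each component maps $\pi_1\mathcal F$ to a product of copies of $\pi_1Y$. Loops which slide a small curl around a component are mapped to generators of this product. They are band loops, so $\chi$ vanishes on them.

The kernel of the evaluation is generated by one copy of $\pi_2Y$ for each component. By the relative form of Theorem~\ref{thm:gromov}, a generator is represented by a loop $\gamma$ supported in a small box around a horizontal segment of the link. Apply the half-turn $\rho$ about the vertical axis of the box, and reverse the parameter of the segment. This replaces the tangent field $\tau(s)$ by the reflection of $\tau(-s)$ in the horizontal plane. The reflection acts trivially on $\pi_3S^2$, and the reversal of $s$ acts by $-1$. Hence $\chi(\rho\gamma)=-\chi(\gamma)$. But $\chi(\rho\gamma)=\chi(\gamma)$ by Lemma~\ref{lem:turn}, so $\chi(\gamma)=0$.

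Thus on each component of $\cC$, the homomorphism $\chi$ factors through $\pi_1\cE$. Consider a loop as in Lemma~\ref{lem:tori}. After an isotopy of $V$ and $L$, it becomes a band loop, whose annulus is framed by the given longitude. Adding small curls does not change its free homotopy class in $\cE$. By Trace's theorem, we can use such curls to place the band loop in the chosen component of $\cC$. Lemmas~\ref{lem:band} and~\ref{lem:tori} now show that $\chi=0$.
\end{proof}

It remains to pass from the plane to the sphere.

\begin{proposition}\label{prop:exact}
The cochain $b$ vanishes on every closed path in the Reidemeister graph.
\end{proposition}

\begin{proof}
Replacing the path by a multiple, we may assume that the $r$ components are oriented and numbered. Fix their framed isotopy class. Consider the graph whose vertices are planar diagrams in this class. Its edges are the planar moves $R_2$ and $R_3$, together with \emph{jumps}, which carry the point $\infty\in S^2$ across an arc. Extend $b$ by zero on jumps. Every closed path of spherical diagrams lifts to a closed path in this graph with the same value of $b$.

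By Proposition~\ref{prop:chi}, there is a function $\varphi_0$ on planar diagrams with $b=d\varphi_0$ on planar moves. So $\psi=b-d\varphi_0$ is supported on jumps. By Trace's theorem, the classes of diagrams under planar moves are indexed by their rotation numbers. These form a grid $w+(2\Z)^r$, and a jump across the $i$-th component moves along an edge of the grid in the $i$-th direction.

The two ends of such a jump are the left and right closures of a long diagram. A planar move of the long diagram performs the same spherical move on both closures, so it does not change $\psi$. By Trace's theorem for long links, the value of $\psi$ on a jump therefore depends only on the corresponding edge of the grid.

Now let $\infty$ travel around a crossing between two different components. This is a closed path of four jumps, so $\psi$ sums to zero on it, and it covers a square of the grid. Every square arises in this way. Indeed, any two components can be made to cross, and pairs of curls of total writhe zero translate the square to any position. Hence $\psi$ is exact on the grid, and $b$ is exact.
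\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:K2}]
By Proposition~\ref{prop:exact}, $b=d\varphi$ for a function $\varphi$ on diagrams. It is determined up to one constant for each framed link. By $(*)$, the quantity $\varphi(D\sqcup O)-\delta\varphi(D)$ depends only on the framed link represented by $D$. Adjusting the constants by induction on the number of components, we may assume that this quantity vanishes. Then $\varphi$ is a linear form on $P_0(S^2)$.

Set $g'=g-\varphi\circ\partial$. By~\eqref{eq:main} and Proposition~\ref{prop:under}, $g'$ is invariant under all the moves of Proposition~\ref{prop:reid}. So it is a linear form on $\oC_1$, and $g'\circ\partial=g\circ\partial=f$. As explained after Lemma~\ref{lem:prod}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
We have $K_0(S^3)=R$, and $K_1(S^3)\cong R^2$ by Proposition~\ref{prop:K1}. The rank of $K_2(S^3)$ is $4$ by Corollary~\ref{cor:lower} and Proposition~\ref{prop:K2}. For $n\geqslant3$, the rank is infinite by Theorem~\ref{thm:general}(2).
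\end{proof}

\end{document}
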